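# A SHORT PROOF OF CONSISTENCY AND ASYMPTOTIC NORMALITY OF THE MAXIMUM LIKELIHOOD ESTIMATOR UNDER MARKOV REGIME

Claude

*Autonomous unpublished manuscript*

Douc, Moulines and Rydén proved that the maximum likelihood estimator in an autoregression with a compact hidden regime is strongly consistent and asymptotically normal, whatever the initial distribution. We give a short, self-contained proof under their assumptions. It rests on one estimate: when the sample is cut in two, the log likelihood and its first two derivatives are additive up to an error that does not grow with the lengths of the pieces.

*AMS subject classifications.* Primary 62M09; secondary 62F12.
*Key words and phrases.* Almost additivity, asymptotic normality, consistency, hidden Markov model, maximum likelihood, switching autoregression.

**1. Introduction.** An autoregression with Markov regime consists of a hidden Markov chain $\{X_k\}$ and an observed sequence $\{Y_k\}$. Each $Y_k$ is drawn from a distribution determined by $X_k$ and the $s$ preceding observations. The class contains the switching models of Hamilton (1989) and, when the lagged observations play no role, the hidden Markov models (HMMs).

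Large-sample theory for the maximum likelihood estimator (MLE) in HMMs began with Baum and Petrie (1966). For general observations, consistency is due to Leroux (1992), and asymptotic normality to Bickel, Ritov and Rydén (1998) and Jensen and Petersen (1999). Douc, Moulines and Rydén (2004), hereafter DMR, obtained both properties for a compact regime space, with autoregression and without stationarity. They approximate the increments of the log likelihood, the score and the Hessian by stationary sequences conditioned on the infinite past. Each approximation needs its own Cauchy estimates, the longest being those for the conditional variance in the Hessian. The same scheme is followed by Cappé, Moulines and Rydén [(2005), Chapter 12] and Kasahara and Shimotsu (2019). A second approach proves ergodicity of an enlarged Markov chain that carries the filter and its derivatives, at the price of stronger assumptions [Le Gland and Mevel (2000), Douc and Matias (2001), Tadić and Doucet (2018)].

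Here we reprove Theorems 1–6 of DMR, keeping their numbering. Let $l_{a,b}$ be the log likelihood of $Y_{a+1},\dots,Y_b$. We show that

$$l_{a,c}-l_{a,b}-l_{b,c} \tag{1}$$

and its first two derivatives have bounds that do not depend on $a$ or $c$. The bound on (1) is immediate, and those on the derivatives come from two scalar recursions. Cutting the sample into blocks then gives the uniform laws of large numbers for the log likelihood and for its Hessian from a single lemma. The same bounds give identifiability, the martingale approximation of the score and the nonstationary extension. We never have to construct limits of the increments of the log likelihood or of the Hessian, nor estimate covariances between different times.

Several ingredients are borrowed. Subadditivity of the likelihood was used for consistency by Leroux (1992) and by Douc, Moulines, Olsson and van Handel (2011). The latter paper also separates parameters by empirical frequencies, as we do. Our use of bounded relative entropy is in the spirit of the uniqueness proof for equilibrium states in Bowen (1975), and Lemma 2 is an elementary vector-valued relative of the theorem of Derriennic (1983). The minorization in Lemma 4 is that of Del Moral and Guionnet (2001) and DMR. Related bounds on derivatives appear in Bickel, Ritov and Rydén (2002), Douc (2005) and Tadić and Doucet (2018). Martingale approximation goes back to Gordin (1969), and the coupling in Section 7 is the one used by DMR. What we add is the almost additivity of the derivatives and the deduction of the whole theory from (1).

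Section 2 describes the model and lists the three textbook results that we use. Sections 3–5 bound (1) and prove consistency. Section 6 bounds the derivatives of (1) and proves asymptotic normality. Section 7 removes stationarity.

**2. Notation and assumptions.** Let $\mathcal X$ be a compact metric space with a probability measure $\mu$, let $\mathcal Y$ be a Polish space with a $\sigma$-finite measure $\nu$, and let $\Theta\subset\mathbb R^p$ be compact. Put $\overline{\mathbf Y}_k=(Y_k,\dots,Y_{k-s+1})$ and $Z_k=(X_k,\overline{\mathbf Y}_k)$. Under the parameter $\theta$, the pair $(X_k,Y_k)$ has, given the past, the density

$$(x,y)\mapsto q_\theta(X_{k-1},x)\,g_\theta(y|\overline{\mathbf Y}_{k-1},x)$$

with respect to $\mu\otimes\nu$. Here $q_\theta(x,\cdot)$ and $g_\theta(\cdot|\bar{\mathbf y},x)$ are probability densities. Thus $\{Z_k\}$ is a Markov chain, and we write $\mathbb P_{\theta,\zeta}$ for its law when $Z_0\sim\zeta$. The assumptions, here and below, are those of DMR.

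(A1) (a) There are constants with $0<\sigma_-\le q_\theta(x,x')\le\sigma_+<\infty$ for all $\theta,x,x'$.
(b) For each $(\bar{\mathbf y},y)$, the integral $\int g_\theta(y|\bar{\mathbf y},x)\mu(dx)$ is bounded away from $0$ and $\infty$ on $\Theta$.

(A2) Under each $\theta$, the chain $\{Z_k\}$ is aperiodic and positive Harris recurrent. Its invariant law is denoted by $\pi_\theta$.

Let $\theta^*$ be the true parameter. We write $\mathbb P$ and $\mathbb E$ for the stationary chain $\{Z_k\}_{k\in\mathbb Z}$ under $\theta^*$, and $T$ for the shift, so that $Z_k\circ T=Z_{k+1}$.

(A3) The function $g$ is bounded by a constant $b_+$, and $\mathbb E|\log b_-|<\infty$, where $b_-=\inf_\theta\int g_\theta(Y_1|\overline{\mathbf Y}_0,x)\mu(dx)$.

Set
$$\kappa=\log(\sigma_+/\sigma_-),\qquad \rho=1-\sigma_-/\sigma_+,\qquad \gamma_k(\theta,x)=g_\theta(Y_k|\overline{\mathbf Y}_{k-1},x).$$
Vectors carry the Euclidean norm, matrices the operator norm, and $\|\cdot\|_2$ is the norm of $L^2(\mathbb P)$. A supremum over a variable that is integrated against $\mu$ may be read as an essential supremum. We use the following standard results.

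(F1) Under (A2), the stationary chain is mixing, so every $T^m$, $m\ge1$, is ergodic. Moreover, for any $\theta$ and $\zeta$, a chain with law $\mathbb P_{\theta,\zeta}$ can be coupled with a stationary one so that they coincide after an a.s. finite time [Meyn and Tweedie (1993), Theorem 13.3.3; Thorisson (2000), Chapter 10].

(F2) The averages of a stationary ergodic sequence of integrable random elements of a separable Banach space converge a.s. in norm to their mean [Krengel (1985), Section 4.2].

(F3) If $\{\Delta_k\}$ are stationary, ergodic, square integrable martingale differences, then $n^{-1/2}\sum_{k=1}^n\Delta_k\to\mathcal N(0,\mathbb E\Delta_1\Delta_1^T)$ weakly [Billingsley (1961)].

**3. Almost additivity of the log likelihood.** For $a<b$, the log density of $Y_{a+1},\dots,Y_b$ given $\overline{\mathbf Y}_a$ and $X_a=x$ is

$$v_{a,b}(\theta,x)=\log\int\prod_{k=a+1}^b q_\theta(\xi_{k-1},\xi_k)\gamma_k(\theta,\xi_k)\,\mu(d\xi_{a+1})\cdots\mu(d\xi_b),\qquad \xi_a=x. \tag{2}$$

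It is finite by (A1). Put $v_{a,a}=0$. Fix an arbitrary $x_0\in\mathcal X$ for the rest of the paper, and let
$$l_{a,b}(\theta)=v_{a,b}(\theta,x_0),\qquad l_n=l_{0,n}.$$
The MLE $\hat\theta_n$ is any measurable maximizer of $l_n$ on $\Theta$.

The functions $v$ obey the backward recursion

$$v_{k-1,c}(\theta,x)=\log\int q_\theta(x,\xi)\gamma_k(\theta,\xi)e^{v_{k,c}(\theta,\xi)}\mu(d\xi),\qquad k\le c. \tag{3}$$

Their forward counterparts are defined by $u_{a,a+1}(\theta,x)=\log q_\theta(x_0,x)$ and

$$u_{a,k+1}(\theta,x)=\log\int q_\theta(\xi,x)\gamma_k(\theta,\xi)e^{u_{a,k}(\theta,\xi)}\mu(d\xi),\qquad k>a. \tag{4}$$

Put
$$f_{a,b}=e^{u_{a,b}}\gamma_b,\qquad w_{b,c}(\theta,x)=v_{b,c}(\theta,x)-v_{b,c}(\theta,x_0).$$
Integrating over $\xi_b$ last in (2) gives, for $a<b\le c$,

$$l_{a,c}-l_{b,c}=\log\int f_{a,b}\,e^{w_{b,c}}\,d\mu,\qquad l_{a,b}=\log\int f_{a,b}\,d\mu. \tag{5}$$

LEMMA 1. *Assume* (A1). *For all $a\le b\le c$, $\theta\in\Theta$ and $x\in\mathcal X$,*
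$$|w_{b,c}(\theta,x)|\le\kappa,\qquad |l_{a,c}(\theta)-l_{a,b}(\theta)-l_{b,c}(\theta)|\le\kappa.$$

PROOF. In (3), the point $x$ enters only through a factor lying in $[\sigma_-,\sigma_+]$. This gives the first bound. The second follows from the first and (5), the case $a=b$ being trivial. □

**4. Uniform convergence of the normalized log likelihood.** The next lemma will be applied twice, to the log likelihood and to its Hessian.

LEMMA 2. *Assume* (A2). *Let $F_{a,b}$, $a\le b$, be random elements of a separable Banach space with $F_{a,a}=0$, $F_{a+1,b+1}=F_{a,b}\circ T$ and $\mathbb E\|F_{0,1}\|<\infty$. Suppose that, for some integrable $R$,*
$$\|F_{a,c}-F_{a,b}-F_{b,c}\|\le R\circ T^b,\qquad a\le b\le c.$$
*Then $n^{-1}F_{0,n}$ converges a.s. to a nonrandom limit $F$, and $\|\mathbb EF_{0,m}-mF\|\le\mathbb ER$ for every $m\geq1$.*

PROOF. By induction, every $F_{0,m}$ is integrable. Fix $m$ and let $r=\lfloor n/m\rfloor$. Cutting at $m,2m,\dots,rm$ gives

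$$\Big\|F_{0,n}-\sum_{i=0}^{r-1}F_{0,m}\circ T^{im}\Big\|\le\sum_{i=1}^rR\circ T^{im}+\Big(\max_{j<m}\|F_{0,j}\|\Big)\circ T^{rm}.$$

The last term is $o(r)$ a.s., since the maximum is integrable. Applying (F2) to $T^m$ yields

$$\limsup_{n\to\infty}\|n^{-1}F_{0,n}-m^{-1}\mathbb EF_{0,m}\|\le m^{-1}\mathbb ER\qquad\text{a.s.}$$

As $m$ is arbitrary, $n^{-1}F_{0,n}$ is a.s. a Cauchy sequence. Its limit is within $m^{-1}\mathbb ER$ of $m^{-1}\mathbb EF_{0,m}$ for every $m$, and is therefore nonrandom. □

We now add a continuity assumption.

(A4) The densities $q_\theta(x,x')$ and $g_\theta(y|\bar{\mathbf y},x)$ are continuous in $\theta$ for all values of the other arguments.

PROPOSITION 1. *Assume* (A1)–(A4). *There is a continuous function $l$ on $\Theta$ such that*
$$\sup_{\theta\in\Theta}|n^{-1}l_n(\theta)-l(\theta)|\to0\quad\mathbb P\text{-a.s.},\qquad \sup_{n\ge1}\,\sup_{\theta\in\Theta}|\mathbb E\,l_n(\theta)-n\,l(\theta)|\le\kappa.$$

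PROOF. Bounded convergence in (2) shows that $l_{a,b}\in C(\Theta)$. Also $\log(\sigma_-b_-)\le l_{0,1}\le\log b_+$. By Lemma 1, we may apply Lemma 2 in $C(\Theta)$ with $R=\kappa$. □

**5. Consistency of the estimator.** The identifiability assumption is the following.

(A5) If $\theta\ne\theta^*$, the stationary laws of $\{Y_k\}$ under $\theta$ and $\theta^*$ are different.

PROPOSITION 2. *Assume* (A1)–(A5). *Then $l(\theta)<l(\theta^*)$ for every $\theta\ne\theta^*$.*

PROOF. Let $\mathbb P'=\mathbb P_{\theta,\pi_{\theta^*}}$. The likelihood ratio of $\mathbb P'$ to $\mathbb P$ on $\sigma(Z_0,Y_1,\dots,Y_n)$ is
$$L_n=\exp\{v_{0,n}(\theta,X_0)-v_{0,n}(\theta^*,X_0)\}.$$
By (A5), some event involving finitely many consecutive observations has different stationary probabilities under $\theta$ and $\theta^*$. Let $E_n$ be the event that its relative frequency along $Y_1,\dots,Y_n$ is closer to its probability under $\theta^*$. By (F1) and the ergodic theorem,
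$$\mathbb P(E_n)\to1,\qquad \mathbb E[L_n\mathbf 1_{E_n}]=\mathbb P'(E_n)\to0.$$
Hence $L_n\to0$ in $\mathbb P$-probability. Since $\mathbb E\log^+L_n\le\mathbb EL_n=1$, it follows that $\mathbb E\log L_n\to-\infty$. But Lemma 1 and Proposition 1 give
$$\mathbb E\log L_n\ge n\{l(\theta)-l(\theta^*)\}-4\kappa,$$
so $l(\theta)<l(\theta^*)$. □

THEOREM 1. *Assume* (A1)–(A5). *Then $\hat\theta_n\to\theta^*$, $\mathbb P$-a.s.*

PROOF. By Proposition 1, a.s. every limit point of $\hat\theta_n$ in the compact set $\Theta$ maximizes $l$. By Proposition 2, it equals $\theta^*$. □

**6. Asymptotic normality of the estimator.** Suppose that $\Theta$ contains an open ball $G$ centered at $\theta^*$ on which the following conditions hold. All derivatives are taken in $\theta$, and $\nabla^1=\nabla$.

(A6) The densities $q_\theta(x,x')$ and $g_\theta(y|\bar{\mathbf y},x)$ are twice continuously differentiable on $G$.

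(A7) (a) The functions $\nabla\log q_\theta(x,x')$ and $\nabla^2\log q_\theta(x,x')$ are bounded on $G\times\mathcal X^2$.
(b) $\mathbb E\sup_{G\times\mathcal X}\|\nabla\log\gamma_1\|^2<\infty$ and $\mathbb E\sup_{G\times\mathcal X}\|\nabla^2\log\gamma_1\|<\infty$.

(A8) For $\mu\otimes\nu^{\otimes s}$-almost all $(x,\bar{\mathbf y})$, the functions $\|\nabla^ig_\theta(\cdot|\bar{\mathbf y},x)\|$, $i=1,2$, $\theta\in G$, have a common $\nu$-integrable majorant.

Our (A8) is part (b) of the assumption in DMR; their part (a) is not needed. Logarithmic derivatives are taken to be zero where $g$ vanishes. Note that a nonnegative smooth function on $G$ with bounded logarithmic gradient is either positive throughout $G$ or identically zero.

Let $A_k$ be the smallest number such that

$$\|\nabla^i\log q_\theta(x,x')\|+\|\nabla^i\log\gamma_k(\theta,x'')\|\le A_k^i,\qquad i=1,2, \tag{6}$$

for all $\theta\in G$ and $x,x',x''\in\mathcal X$. By (A7), $\{A_k\}$ is a stationary sequence in $L^2(\mathbb P)$. We work on the almost sure event where all $A_k$ are finite.

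6.1. *Almost additivity of the derivatives.* We first record the rule for differentiating a log integral.

LEMMA 3. *Let $F(\theta,\xi)\ge0$ be twice continuously differentiable in $\theta\in G$, with $\nabla\log F$ and $\nabla^2\log F$ bounded. Let $m$ be a measure with $0<\int F(\theta^*,\xi)m(d\xi)<\infty$. Then $\lambda=\log\int F\,dm$ is twice continuously differentiable on $G$, and*

$$\nabla\lambda=\langle\nabla\log F\rangle,\qquad\nabla^2\lambda=\langle\nabla^2\log F\rangle+\operatorname{cov}(\nabla\log F), \tag{7}$$

*where the mean and covariance are taken under the probability measure proportional to $F(\theta,\xi)m(d\xi)$.*

PROOF. On $G$, the function $F$ and its first two derivatives are bounded by a constant multiple of $F(\theta^*,\xi)$. We may therefore differentiate under the integral sign. □

In particular, all the functions $u_{a,b}$ and $v_{a,b}$ have continuous, bounded derivatives of orders one and two in $\theta\in G$. For such a function $h(\theta,x)$, put

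$$[h]_i=\sup_{\theta\in G}\ \sup_{x,x'}\|\nabla^ih(\theta,x)-\nabla^ih(\theta,x')\|,\qquad i=1,2.$$

For a nonnegative sequence $W=\{W_k\}$, let
$$(\mathcal SW)_k=W_k+\sum_{j\ge1}\rho^{j-1}(W_{k-j}+W_{k+j}),$$
and define
$$U=\mathcal S(2A),\qquad V=\mathcal S(2A^2+U^2).$$
These sequences are stationary. Minkowski's inequality gives $U_0\in L^2(\mathbb P)$, and hence $V_0\in L^1(\mathbb P)$.

LEMMA 4. *Assume* (A1), (A2), (A6) *and* (A7). *Almost surely, for all $a\le b\le c$, we have $[v_{b,c}]_1\le U_b$ and $[v_{b,c}]_2\le V_b$, and on $G$,*
$$\|\nabla(l_{a,c}-l_{a,b}-l_{b,c})\|\le U_b,\qquad\|\nabla^2(l_{a,c}-l_{a,b}-l_{b,c})\|\le V_b.$$

PROOF. We may take $a<b$. Both (3) and (4) have the form
$$\tilde h(\theta,x)=\log\int r_\theta(x,\xi)\gamma_k(\theta,\xi)e^{h(\theta,\xi)}\mu(d\xi),$$
where $r$ is $q$ or its transpose. We claim that

$$[\tilde h]_1\le\rho[h]_1+2A_k,\qquad[\tilde h]_2\le\rho[h]_2+2A_k^2+([h]_1+2A_k)^2. \tag{8}$$

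To see this, fix $\theta$ and apply (7). The averaging measure $\eta_x$ is proportional to $r_\theta(x,\cdot)\gamma_ke^h\,d\mu$. By (A1), $\eta_x\ge(1-\rho)\eta$, where $\eta$ is the probability measure proportional to $\gamma_ke^h\,d\mu$ and does not depend on $x$. Now compare two values of $x$.

- The averages of $\nabla^ih$ differ by at most $\rho[h]_i$, since their common part $(1-\rho)\eta$ cancels.
- The averages of $\nabla^i\log(r\gamma_k)$ differ by at most $2A_k^i$, by (6).
- Each covariance matrix is that of a vector ranging over a set of diameter at most $[h]_1+2A_k$. Both matrices thus lie between $0$ and $([h]_1+2A_k)^2$ times the identity, so their difference has norm at most $([h]_1+2A_k)^2$.

This proves (8).

The two recursions start from $[v_{c,c}]_i=0$ and $[u_{a,a+1}]_i\le2A_a^i$. Iterating the first inequality of (8), forward for $u$ and backward for $v$, gives

$$[u_{a,b}]_1+2A_b+[v_{b,c}]_1\le U_b. \tag{9}$$

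Consequently the last term in (8) is at most $U_k^2$ in both recursions. Iterating the second inequality then gives

$$[u_{a,b}]_2+2A_b^2+U_b^2+[v_{b,c}]_2\le V_b. \tag{10}$$

Finally, apply (7) to the two integrals in (5) and subtract. The two averages of $\nabla^i\log f_{a,b}$ differ by at most $[u_{a,b}]_i+2A_b^i$. The average of $\nabla^iw_{b,c}$ has norm at most $[v_{b,c}]_i$. By (9), the two covariance matrices differ by at most $U_b^2$ in norm. The required bounds are now (9) and (10). □

6.2. *The central limit theorem for the score.* Let $\mathcal G_k=\sigma(Z_j:j\le k)$ and $\mathcal F_k=\sigma(Y_j:j\le k)$. Denote by $\phi_k$ and $\varphi_k$ the gradient and Hessian at $\theta^*$ of $\log\{q_\theta(X_{k-1},X_k)\gamma_k(\theta,X_k)\}$. We need the usual likelihood identities [cf. Louis (1982)].

LEMMA 5. *Assume* (A1), (A2) *and* (A6)–(A8). *Then $\mathbb E[\phi_k|\mathcal G_{k-1}]=0$. Moreover, $S_{a,b}=\nabla v_{a,b}(\theta^*,X_a)$ satisfies*

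$$S_{a,b}=\mathbb E\Big[\sum_{k=a+1}^b\phi_k\Big|\mathcal G_a\vee\mathcal F_b\Big],\qquad\mathbb E\nabla^2v_{a,b}(\theta^*,X_a)=-\mathbb E\,S_{a,b}S_{a,b}^T. \tag{11}$$

PROOF. Let $p_\theta(x,y)=q_\theta(X_{k-1},x)g_\theta(y|\overline{\mathbf Y}_{k-1},x)$. The variables $\phi_k$ and $\varphi_k+\phi_k\phi_k^T$ are integrable by (6). Their conditional means given $\mathcal G_{k-1}$ are the integrals of $\nabla p_{\theta^*}$ and $\nabla^2p_{\theta^*}$ over $\{p_{\theta^*}>0\}$.

The restriction to this set can be dropped. Indeed, by (A1) the conditional law of $Y_k$ is equivalent to $\nu$, so $A_k$ is finite for $\nu$-almost every value $y$ of $Y_k$. For such $y$, if $p_\theta(x,y)$ vanishes at $\theta^*$ then it vanishes throughout $G$.

The law of $\overline{\mathbf Y}_{k-1}$ has a density with respect to $\nu^{\otimes s}$, so (A8) lets us differentiate $\int g_\theta\,d\nu=1$ twice. Integrating $\nabla^ip_{\theta^*}$ over $y$ therefore leaves $\nabla^iq_{\theta^*}(X_{k-1},x)$. This integrates to zero over $x$, because $\int q_\theta\,d\mu=1$ and the derivatives of $q_\theta$ are bounded on $G$. Thus

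$$\mathbb E[\phi_k|\mathcal G_{k-1}]=0,\qquad\mathbb E[\varphi_k+\phi_k\phi_k^T]=0. \tag{12}$$

Now apply (7) to (2) with $x=X_a$. By Bayes' formula, the averaging measure is the law of $(X_{a+1},\dots,X_b)$ given $\mathcal G_a\vee\mathcal F_b$. This yields the first identity in (11), together with
$$\nabla^2v_{a,b}(\theta^*,X_a)+S_{a,b}S_{a,b}^T=\mathbb E\Big[\sum\varphi_k+\Big(\sum\phi_k\Big)\Big(\sum\phi_k\Big)^T\Big|\mathcal G_a\vee\mathcal F_b\Big].$$
By (12), the right-hand side has mean zero. □

Put
$$M_{a,b}=\mathbb E\Big[\sum_{k=a+1}^b\phi_k\Big|\mathcal F_b\Big],\qquad d_j=M_{-j,1}-M_{-j,0}\quad(j\ge0).$$
By Lemma 5, $\{M_{a,b}\}_{b\ge a}$ is an $\{\mathcal F_b\}$-martingale for each $a$.

LEMMA 6. *Assume* (A1), (A2) *and* (A6)–(A8). *Then $d_j$ converges in $L^2(\mathbb P)$ to an $\mathcal F_1$-measurable vector $\Delta$ with $\mathbb E[\Delta|\mathcal F_0]=0$, and*

$$\sup_n\Big\|\nabla l_n(\theta^*)-\sum_{k=0}^{n-1}\Delta\circ T^k\Big\|_2<\infty. \tag{13}$$

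PROOF. By (11), $M_{a,b}=\mathbb E[S_{a,b}|\mathcal F_b]$. Lemma 4 gives $\|S_{a,b}-\nabla l_{a,b}(\theta^*)\|\le U_a$, and $\nabla l_{a,b}(\theta^*)$ is $\mathcal F_b$-measurable. Hence

$$\|M_{a,b}-\nabla l_{a,b}(\theta^*)\|_2\le\|U_0\|_2. \tag{14}$$

Using Lemma 4 again, $\|M_{-j,n}-M_{-j,0}-M_{0,n}\|_2\le C$, where $C=4\|U_0\|_2$. The vector inside this norm is the sum of the orthogonal martingale differences $(d_{j+k}-d_k)\circ T^k$, $0\le k<n$. Therefore

$$\sum_{k=0}^\infty\|d_{j+k}-d_k\|_2^2\le C^2\qquad\text{for every }j\ge0. \tag{15}$$

The term $k=0$ shows that $\{d_j\}$ is bounded in $L^2$, so some subsequence $d_{j_i}$ has a weak limit $\Delta$. The case $j=1$ shows that $\|d_{k+1}-d_k\|_2\to0$, so $d_{j_i+k}\to\Delta$ weakly for every fixed $k$. By weak lower semicontinuity of the norm, (15) implies
$$\sum_{k=0}^\infty\|\Delta-d_k\|_2^2\le C^2.$$
Thus $d_k\to\Delta$ in $L^2$, and $\Delta$ inherits the martingale difference property. By orthogonality once more, $\|M_{0,n}-\sum_{k<n}\Delta\circ T^k\|_2\le C$. Together with (14), this proves (13). □

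Define the Fisher information by $I(\theta^*)=\mathbb E\Delta\Delta^T$. This is the same matrix as in DMR, since the $d_j$ are the partial sums of the series by which they define the limiting score $\Delta_{1,\infty}(\theta^*)$. From (13) and (F3) we obtain the following result.

THEOREM 2. *Assume* (A1), (A2) *and* (A6)–(A8). *Then $n^{-1/2}\nabla l_n(\theta^*)\to\mathcal N(0,I(\theta^*))$, $\mathbb P$-weakly.*

6.3. *The law of large numbers for the observed information.* Here Lemma 2 is used for the second time.

THEOREM 3. *Assume* (A1), (A2) *and* (A6)–(A8), *and let $K\subset G$ be a closed ball centered at $\theta^*$. Then $-n^{-1}\nabla^2l_n$ converges $\mathbb P$-a.s., uniformly on $K$, to a nonrandom continuous function whose value at $\theta^*$ is $I(\theta^*)$. In particular, $-n^{-1}\nabla^2l_n(\theta_n)\to I(\theta^*)$ a.s. for every random sequence with $\theta_n\to\theta^*$ a.s.*

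PROOF. By (6) and (7), $\|\nabla^2l_{0,1}\|\le2A_1^2$ on $G$. By Lemma 4, we may therefore apply Lemma 2 with $F_{a,b}=-\nabla^2l_{a,b}$ and $R=V_0$, in the space of continuous matrix-valued functions on $K$. The limit $F$ satisfies

$$F(\theta^*)=-\lim_n n^{-1}\mathbb E\nabla^2l_n(\theta^*)=-\lim_n n^{-1}\mathbb E\nabla^2v_{0,n}(\theta^*,X_0)=\lim_n n^{-1}\mathbb E\,S_{0,n}S_{0,n}^T.$$

The second equality uses $[v_{0,n}]_2\le V_0$, and the third is (11). By Lemma 4 and (13), $S_{0,n}$ stays within a bounded $L^2$ distance of $\sum_{k<n}\Delta\circ T^k$, whose covariance matrix is $nI(\theta^*)$. Hence $F(\theta^*)=I(\theta^*)$. □

The last step is the classical quadratic comparison [cf. van der Vaart (1998), proof of Theorem 5.23], stated so as to serve in Section 7 as well. When $I=I(\theta^*)$ is positive definite, put
$$\theta_n^\circ=\theta^*+n^{-1}I^{-1}\nabla l_n(\theta^*).$$
By Theorem 2, $\theta_n^\circ\to\theta^*$ in probability. We may thus argue on the event $\theta_n^\circ\in G$.

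LEMMA 7. *Assume* (A1), (A2), (A6)–(A8) *and that $I$ is positive definite. If $\tilde\theta_n\to\theta^*$ in probability and $l_n(\tilde\theta_n)\ge l_n(\theta_n^\circ)-o_P(1)$, then $n^{1/2}(\tilde\theta_n-\theta^*)\to\mathcal N(0,I^{-1})$ weakly.*

PROOF. Let $t_n=n^{1/2}(\tilde\theta_n-\theta^*)$ and $t_n^\circ=n^{1/2}(\theta_n^\circ-\theta^*)$. Theorem 2 gives $t_n^\circ\to\mathcal N(0,I^{-1})$. By Taylor's formula and Theorem 3, for $t=t_n$ and for $t=t_n^\circ$,
$$l_n(\theta^*+n^{-1/2}t)-l_n(\theta^*)=t^TIt_n^\circ-\tfrac12t^TIt+o_P(1)\|t\|^2.$$
Subtract the two expansions and use the hypothesis and $t_n^\circ=O_P(1)$. This gives
$$\tfrac12(t_n-t_n^\circ)^TI(t_n-t_n^\circ)\le o_P(1)\,(1+\|t_n-t_n^\circ\|^2).$$
Since $I$ is positive definite, $t_n-t_n^\circ\to0$ in probability. □

By Theorem 1, the lemma applies to the MLE.

THEOREM 4. *Assume* (A1)–(A8) *and that $I(\theta^*)$ is positive definite. Then*
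$$n^{1/2}(\hat\theta_n-\theta^*)\to\mathcal N(0,I(\theta^*)^{-1}),\qquad\mathbb P\text{-weakly}.$$

**7. Extension to an arbitrary initial distribution.** Let the data now come from a chain $\{Z_k'\}$ with law $\mathbb P_{\theta^*,\zeta}$, where $\zeta$ is arbitrary. Quantities computed from these data carry a prime. By (F1), we may construct this chain together with the stationary one so that $Z_k'=Z_k$ for all $k\ge\tau$, where $1\le\tau<\infty$ a.s. Put $D_n=l_n'-l_n$.

LEMMA 8. *Assume* (A1)–(A4). *Then a.s. the functions $D_n$, $n\ge\tau$, are uniformly bounded on $\Theta$. If* (A6) *and* (A7) *also hold, they are a.s. equicontinuous at $\theta^*$.*

PROOF. For $n\ge\tau$ we have $v'_{\tau,n}=v_{\tau,n}$. Hence, by (5),

$$D_n=\log\int f'_{0,\tau}\,e^{w_{\tau,n}}\,d\mu-\log\int f_{0,\tau}\,e^{w_{\tau,n}}\,d\mu. \tag{16}$$

Lemma 1 gives $|D_n-D_\tau|\le2\kappa$, and $D_\tau$ is continuous on $\Theta$. This proves boundedness.

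The functions $f_{0,\tau}$ and $f'_{0,\tau}$ do not depend on $n$. By bounded convergence, they are continuous in $\theta$ as elements of $L^1(\mu)$, and their integrals are positive. By Lemmas 1 and 4, $w_{\tau,n}(\cdot,x)$ is bounded by $\kappa$ and is $U_\tau$-Lipschitz on $G$, for all $n$ and $x$. The two integrals in (16) are therefore equicontinuous at $\theta^*$ and bounded away from zero, uniformly in $n$. So their logarithms are equicontinuous too. □

THEOREM 5. *Assume* (A1)–(A5). *Then, for every $\zeta$, $\hat\theta_n'\to\theta^*$, $\mathbb P_{\theta^*,\zeta}$-a.s.*

PROOF. By Lemma 8 and Proposition 1, $n^{-1}l_n'\to l$ uniformly a.s. Conclude as in Theorem 1. □

THEOREM 6. *Assume* (A1)–(A8) *and that $I(\theta^*)$ is positive definite. Then, for every $\zeta$,*
$$n^{1/2}(\hat\theta_n'-\theta^*)\to\mathcal N(0,I(\theta^*)^{-1}),\qquad\mathbb P_{\theta^*,\zeta}\text{-weakly}.$$

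PROOF. Since $\hat\theta_n'$ maximizes $l_n+D_n$,
$$l_n(\hat\theta_n')\ge l_n(\theta_n^\circ)+D_n(\theta_n^\circ)-D_n(\hat\theta_n').$$
Both $\hat\theta_n'$ and $\theta_n^\circ$ tend to $\theta^*$ in probability. By Lemma 8, $D_n(\theta_n^\circ)-D_n(\hat\theta_n')=o_P(1)$, and Lemma 7 applies. □

REMARK 1. The last two proofs use only the boundedness and equicontinuity of $D_n$. By Lemmas 1 and 4, the function $\sup_xw_{0,n}(\theta,x)$ also has these properties. For stationary data, the conclusions of Theorems 1 and 4 therefore hold as well when the likelihood is maximized jointly over $\theta$ and the initial state, a variant that DMR left aside.
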